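\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\du}{^{\bullet}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\Chu}{\mathbb{C}\mathsf{hu}(\Cat,\Set)}
\newcommand{\MAdj}{\mathbb{MA}\mathsf{dj}}
\newcommand{\CGR}{\mathbb{MA}\mathsf{dj}_{\mathrm{CGR}}}
\newcommand{\cut}[1]{\mathbin{\bowtie_{#1}}}

\title{Transposition relations and the polycategory\\ of multivariable adjunctions}
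\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shulman proved that multivariable adjunctions form a $\ast$-poly double category inside a double Chu construction, and that its single-output part is the cyclic double multicategory of Cheng, Gurski, and Riehl. We give a short proof from first principles. We record a multivariable adjunction by the relation ``these arrows are transposes of one another''. Adjunctions then compose as relations do, and a family of mates is a single natural map between two relations.

The only theorem we use is the Yoneda lemma. Neither the Chu--Dialectica construction nor the calculus of parametrized mates is needed, and the main theorem of Cheng, Gurski, and Riehl follows as a corollary.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introductions}

The theorem reproved here has two halves. One concerns the composition of multivariable adjunctions and the other concerns their mates, and we introduce them separately. The precise statement is Theorem~\ref{thm:main}. A reader who wants only the proof can begin at \S\ref{sec:poly}.

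\subsection{First Introduction: Composing adjunctions as relations}

A two-variable adjunction has three functors and natural bijections
\[ \cC(f(a,b),c)\cong\cB(b,g(a,c))\cong\cA(a,h(b,c)), \]
and an $n$-variable one has $n+1$ functors and $n+1$ isomorphic hom-sets. Cheng, Gurski, and Riehl~\cite{CGR} organized these, along with functors and natural transformations, into a cyclic double multicategory. Shulman~\cite{Shu} then allowed any number of outputs. His main theorem, completed in~\cite[\S7]{Shu}, says three things about the resulting structure $\MAdj$:
\begin{itemize}
\item It is a $\ast$-poly double category, in which $\cA\op$ is dual to $\cA$.
\item It lies in the double Chu construction $\Chu$, fully on horizontal arrows and cells.
\item Its single-output part is isomorphic to the structure of~\cite{CGR}.
\end{itemize}

In~\cite{Shu}, the double Chu construction is reached in stages. A Chu--Dialectica construction is defined for presheaves of polycategories, specialized to polycategories of cliques of isomorphisms, and then applied to a three-dimensional structure of quintets. That route also serves a second purpose, namely comparing the Chu and Dialectica constructions and their tensor products. We neither use nor reprove that comparison.

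For the theorem about adjunctions there is a shorter route. Take two composable ordinary adjunctions $L\dashv F$ and $L'\dashv F'$. Arrows $x:a\to FF'c$ and $y:L'La\to c$ are transposes under the composite exactly when some $m:La\to F'c$ is a transpose of both. Thus the relation ``is a transpose of'' for the composite is the composite of the two given relations.

The same holds in any number of variables, where transposition is a relation among $n+1$ arrows. Such a relation has no preferred coordinate, so there is no cyclic symmetry to construct. Relations also compose strictly associatively, so there are no coherence isomorphisms to track.

\subsection{Second Introduction: Mates as maps of relations}

A cell in~\cite{CGR} is one natural transformation. A cell in $\Chu$ is a family of $n+1$ of them, subject to $\binom{n+1}{2}$ equations. To match the two,~\cite{Shu} generates the family from one member by freezing all inputs but one and taking mates~\cite{KS}. These mates must be natural in the frozen variables and consistent with one another, and for this the proof appeals to~\cite[Propositions~2.11 and~2.13, Theorem~2.16]{CGR}.

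With relations, those facts need no separate proof. Together, the $\binom{n+1}{2}$ equations say that the family carries one relation into the other. Each relation is a functor representable in every variable. By the Yoneda lemma, therefore, any one member of the family carries the same information as a natural map between the relations. Units and counits occur only at the end, when we evaluate this map on an identity arrow to recognize the usual formula for a mate.

The argument owes several things to earlier work. Describing an adjunction by a correspondence between arrows goes back at least to Lawvere's comma categories~\cite{Law}, and conjugate transformations are defined through hom-sets in~\cite[\S IV.7]{ML}. The closest precedent is the description of multivariable adjunctions as profunctors representable in each variable. It appears in~\cite[\S3]{CGR}, is mentioned in~\cite{Shu}, and is used polycategorically in~\cite{BZ}. A fibrational treatment of parametrized mates is given in~\cite{HHLN}. Our rule for composing the underlying functors is that of~\cite{Shu}; see also~\cite{CKS,DCH}.

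What we add is to realize the profunctor as a relation and to use it for the cells as well. Profunctors in general compose by coends, and only up to isomorphism. These relations compose strictly, and they exist throughout $\Chu$, where nothing need be representable.

\begin{rmk}\label{rmk:conventions}
We keep the conventions of~\cite{Shu}. Adjunctions are horizontal and point in the direction of their right adjoints, while functors are vertical. (In~\cite{CGR} the words ``horizontal'' and ``vertical'' are exchanged.) There is exactly one adjunction with no inputs and no outputs; we return to this in Remark~\ref{rmk:empty}. Categories are locally small and belong to a fixed universe.
\end{rmk}

\subsection{Outline}

Section~\ref{sec:poly} fixes a one-sided notation for $\ast$-polycategories. We compose adjunctions in \S\ref{sec:one} and cells in \S\ref{sec:two}, obtaining $\Chu$. The comparison with~\cite{CGR} is in \S\ref{sec:mates}.

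\section{One-sided polycategories}\label{sec:poly}

In the presence of duals, an output $B$ can be treated as an input $B\du$. If we also index inputs by finite sets, as is done for cyclic operads in~\cite{CO}, only four axioms remain.

\begin{defn}\label{defn:poly}
A \textbf{one-sided $\ast$-polycategory} has the following data.
\begin{itemize}
\item A set of objects with a strict involution $A\mapsto A\du$.
\item For each finite family of objects $(A_i)_{i\in I}$, a set of \textbf{arrows on} that family. Bijections of index sets act on these functorially, by \textbf{renaming}.
\item An \textbf{identity} $1_A$ on $(A,A\du)$, which becomes $1_{A\du}$ when its indices are exchanged.
\item For arrows $f,g$ that share exactly one index $k$, and whose $k$th entries are dual to each other, a \textbf{cut} $f\cut{k}g$ on the remaining entries.
\end{itemize}
The axioms are:
\begin{enumerate}
\item[(P1)] Cut commutes with renaming.
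\item[(P2)] $f\cut{k}g=g\cut{k}f$.
\item[(P3)] Cutting with an identity along $k$ renames $k$ to the other index of that identity.
\item[(P4)] $(f\cut{k}g)\cut{l}h=f\cut{k}(g\cut{l}h)$, where $k\neq l$ are indices of $g$ and no other indices are shared.
\end{enumerate}
\end{defn}

Write $\cP(A_1,\dots,A_m;B_1,\dots,B_n)$ for the set of arrows on $(A_1,\dots,A_m,B_1\du,\dots,B_n\du)$. To compose along $B$, cut an entry $B\du$ against an entry $B$, and rename to put the remaining entries in order.

This gives a \textbf{$\ast$-polycategory} in the two-sided sense of~\cite{Hyl,Shu}: a symmetric polycategory with a strict involution, in which permutations may also carry entries across the semicolon, dualizing them. Indeed, the equivariance and unit laws are (P1)--(P3). Each of the three associative laws concerns one arrow joined to two others, and so is (P4) up to (P1) and (P2). Moreover, $1_A$ can be read as $\eta\in\cP(\,;A,A\du)$ or as $\varepsilon\in\cP(A\du,A;\,)$. By (P3) both composites of $\eta$ with $\varepsilon$ are identities, so $A\du$ is a \textbf{dual} of $A$.

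The arrows with one output form the \textbf{underlying cyclic multicategory}. Its rotation
\[ \sigma:\cP(A_1,\dots,A_n;A_0\du)\longrightarrow\cP(A_2,\dots,A_n,A_0;A_1\du) \]
is a renaming. The axioms of~\cite{CGR} ask that $\sigma^{n+1}=1$, that $\sigma 1_A=1_{A\du}$, and that rotating a composite give the composite of the suitably rotated factors. The first two hold by definition, and the two sides of the third are renamings of the same cut.

\begin{lem}\label{lem:recover}
If $\cP$ has exactly one arrow on the empty family, it is determined by its underlying cyclic multicategory together with the permutations of inputs.
\end{lem}
\begin{proof}
Any arrow on a nonempty family is a renamed multimap, and the rotation and the permutations of inputs generate all permutations of $\{0,\dots,n\}$. A cut with a surviving entry becomes a composite of multimaps once we take that entry as the output. A cut with no surviving entry has only one possible value.
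\end{proof}

A \textbf{$\ast$-poly double category} is a category internal to $\ast$-polycategories. So its objects and horizontal arrows form one $\ast$-polycategory, its vertical arrows and cells form another, and the vertical category structure respects duals, renaming, identities, and cuts. Everything above applies at both levels. In particular there is an underlying \textbf{cyclic multi double category}, which is what~\cite{CGR} calls a cyclic double multicategory.

\section{Dimension 1: transposition relations}\label{sec:one}

The objects of the double Chu construction are, up to variance, the polarized categories of~\cite{CS}.

\begin{defn}
A \textbf{polarized category} $A$ is a pair of categories $A^+,A^-$ with a functor $A(-,-):A^+\times A^-\to\Set$. In its dual $A\du$ the two categories are exchanged and $A\du(p,a)=A(a,p)$. An ordinary category $\cA$ gives a polarized category $[\cA]$ with
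\[ [\cA]^+=\cA,\qquad [\cA]^-=\cA\op,\qquad [\cA](a,p)=\cA(p,a). \]
Note that $[\cA]\du=[\cA\op]$.
\end{defn}

Given a family $(A_i)_{i\in I}$, we write $a=(a_i)$ for an object of $\prod_iA_i^+$. We write $f_i(a)$ even when the functor $f_i$ does not take $a_i$ as an argument.

\begin{defn}
An \textbf{adjunction} $f$ on a nonempty family $(A_i)_{i\in I}$ consists of functors $f_i:\prod_{j\neq i}A_j^+\to A_i^-$, its \textbf{components}, and a subfunctor
\[ R_f(a)\subseteq\prod_{i\in I}A_i(a_i,f_i(a)), \]
its \textbf{transposition relation}, such that every projection $\pi_i:R_f(a)\to A_i(a_i,f_i(a))$ is bijective. On the empty family there is, by convention, one adjunction.
\end{defn}

In place of $R_f$,~\cite{Shu} uses a \emph{clique}: natural isomorphisms $\theta_{ij}$ from the $i$th factor to the $j$th, with $\theta_{ii}=1$ and $\theta_{jk}\theta_{ij}=\theta_{ik}$. The two are interchangeable, by the mutually inverse rules
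\begin{equation}\label{eq:clique}
\theta_{ij}=\pi_j\pi_i^{-1},\qquad R_f(a)=\{\,x\mid \theta_{ij}x_i=x_j\text{ for all }i,j\,\}.
\end{equation}

The identity adjunction on $(A,A\du)$ has identity functors as its components, and its relation is equality on $A(a,p)$.

To define the cut, let $f$ have entries $(A_i)_{i\in I}$ together with $C$ at index $k$, and let $g$ have entries $(B_j)_{j\in J}$ together with $C\du$ at index $k$. If $I$ and $J$ are both empty, the cut is forced. Otherwise, for $a\in\prod_IA_i^+$ and $b\in\prod_JB_j^+$ put
\[ c=g_k(b)\in C^+,\qquad p=f_k(a)\in C^-. \]
The $k$th coordinates of $R_f(a,c)$ and of $R_g(p,b)$ now range over the same set $C(c,p)$. We define $e=f\cut{k}g$ by
\begin{gather}
e_i(a,b)=f_i(a,c),\qquad e_j(a,b)=g_j(p,b),\label{eq:cutfun}\\
R_e(a,b)=\{\,(x,y)\mid (x,m)\in R_f(a,c)\text{ and }(m,y)\in R_g(p,b)\text{ for some }m\,\}.\label{eq:cutrel}
\end{gather}

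\begin{prop}\label{prop:horizontal}
Polarized categories and adjunctions form a $\ast$-polycategory.
\end{prop}
\begin{proof}
Each $m\in C(c,p)$ determines exactly one pair $(x,y)$ in~\eqref{eq:cutrel}. The coordinates of the map $m\mapsto(x,y)$ are the bijections $\theta^f_{ki}$ and $\theta^g_{kj}$, which are natural in $(a,b)$. Its image $R_e$ is therefore a subfunctor with bijective projections, so $e$ is an adjunction.

Axioms (P1) and (P2) are visible in the formulas. Axiom (P3) holds because nothing changes when we substitute identity functors or compose with an equality relation. In (P4) we may assume that some index survives. Let $a,b,d$ be the surviving variables of $f,g,h$, and put $p=f_k(a)$ and $q=h_l(d)$. With either bracketing, the components are
\begin{equation}\label{eq:assoc}
f_i(a,g_k(b,q)),\qquad g_j(p,b,q),\qquad h_r(g_l(p,b),d),
\end{equation}
and the relation consists of those $(x,y,z)$ for which there exist $m,n$ with
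\[ (x,m)\in R_f(a,g_k(b,q)),\quad (m,y,n)\in R_g(p,b,q),\quad (n,z)\in R_h(g_l(p,b),d).\qedhere \]
\end{proof}

The proof also shows that the clique of $e$ is given by $\theta^f$ within $I$, by $\theta^g$ within $J$, and by
\begin{equation}\label{eq:glue}
\theta^e_{ij}=\theta^g_{kj}\,\theta^f_{ik}\qquad(i\in I,\ j\in J).
\end{equation}

\section{Dimension 2: the double Chu construction}\label{sec:two}

\begin{defn}
A \textbf{polarized functor} $u:A\to A'$ consists of functors $A^+\to A'^+$ and $A^-\to A'^-$ and a natural map $A(a,p)\to A'(ua,up)$. We denote all three by $u$. Polarized functors compose part by part, and the dual $u\du$ exchanges the two functors. An ordinary functor $u$ gives a polarized functor $[u]$, made of $u$, $u\op$, and the action of $u$ on hom-sets.
\end{defn}

Let $f$ and $f'$ be adjunctions on $(A_i)_{i\in I}$ and $(A'_i)_{i\in I}$, let $u_i:A_i\to A'_i$ be polarized functors, and write $ua=(u_ia_i)$. A natural transformation $\mu_i:u_if_i(a)\to f'_i(ua)$ induces a natural map
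\[ \hat\mu_i:\ A_i(a_i,f_i(a))\xrightarrow{\ u_i\ }A'_i(u_ia_i,u_if_i(a))\xrightarrow{A'_i(1,\mu_i)}A'_i(u_ia_i,f'_i(ua)). \]

\begin{defn}
A \textbf{cell} $\mu:f\to f'$ over $(u_i)$ is a family of such transformations $\mu_i$ for which $\hat\mu=\prod_i\hat\mu_i$ carries each $R_f(a)$ into $R_{f'}(ua)$. On the empty family there is one cell.
\end{defn}

Each $\mu_i$ fills a square in $\Cat$, and cells are composed by pasting these squares. The vertical composite of $\mu$ with a cell $\mu':f'\to f''$ over $(u'_i)$ has components
\begin{equation}\label{eq:vert}
u'_iu_if_i(a)\xrightarrow{u'_i\mu_i}u'_if'_i(ua)\xrightarrow{\ \mu'_i\ }f''_i(u'ua).
\end{equation}
For the cut, take $f,g,c,p$ as in~\eqref{eq:cutfun}. Let $\mu:f\to f'$ and $\nu:g\to g'$ be cells lying over $w:C\to C'$ and $w\du$ respectively at the index $k$, and write $u$ for all the other polarized functors. Put $c'=g'_k(ub)$ and $p'=f'_k(ua)$, so that $\nu_k:wc\to c'$ and $\mu_k:wp\to p'$. Then $\lambda=\mu\cut{k}\nu$ has components
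\begin{equation}\label{eq:cutcell}
\begin{aligned}
\lambda_i&:\ uf_i(a,c)\xrightarrow{\ \mu_i\ }f'_i(ua,wc)\xrightarrow{f'_i(1,\nu_k)}f'_i(ua,c'),\\
\lambda_j&:\ ug_j(p,b)\xrightarrow{\ \nu_j\ }g'_j(wp,ub)\xrightarrow{g'_j(\mu_k,1)}g'_j(p',ub).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:cells}
Vertical composites and cuts of cells are cells.
\end{lem}
\begin{proof}
By naturality of $u'_i$, the map induced by~\eqref{eq:vert} is $\hat\mu'_i\hat\mu_i$. This settles vertical composites.

For a cut with some surviving index, let $(x,y)$ belong to~\eqref{eq:cutrel} with witness $m$, and set
\[ m'=C'(\nu_k,\mu_k)(wm)\in C'(c',p'). \]
Since $\mu$ is a cell and $R_{f'}$ is a functor, we have maps
\[ R_f(a,c)\xrightarrow{\ \hat\mu\ }R_{f'}(ua,wc)\xrightarrow{R_{f'}(1,\nu_k)}R_{f'}(ua,c'). \]
On a coordinate $i\in I$ their composite is $\hat\lambda_i$. On the coordinate $k$ it sends $m$ to $m'$, because $f'_k$ does not depend on the variable in which $\nu_k$ acts. Hence $(\hat\lambda x,m')\in R_{f'}(ua,c')$. Exchanging the roles of $\mu$ and $\nu$ leaves $m'$ unchanged and gives $(m',\hat\lambda y)\in R_{g'}(p',ub)$. So $m'$ witnesses that $\hat\lambda(x,y)$ lies in the relation of $f'\cut{k}g'$.
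\end{proof}

\begin{thm}\label{thm:chu}
Polarized categories, adjunctions, polarized functors, and cells form a $\ast$-poly double category $\Chu$.
\end{thm}
\begin{proof}
The identity cells, in both directions, have identity components. The one on $(u,u\du)$ is a cell because $u\times u$ preserves the equality relation. By Proposition~\ref{prop:horizontal} and Lemma~\ref{lem:cells}, it remains to check equations between cells with the same boundary, and this can be done one component at a time.

Formula~\eqref{eq:cutcell} is~\eqref{eq:cutfun} with squares in place of functors and pasting in place of substitution. Since pasting is unital and associative, (P1)--(P3) hold as before, and both sides of (P4) are given by~\eqref{eq:assoc} read in the same way. Vertical composition is likewise unital and associative, and it visibly respects duals, renaming, and horizontal identities. That it respects cuts is the interchange law for pasting, which on the component $i$ is the naturality of $\mu'_i$ with respect to $\nu_k$.
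\end{proof}

\begin{rmk}
This is the double Chu construction as spelled out in~\cite[\S6]{Shu}, with the same objects, vertical arrows, and duals. Our components at inputs and at outputs are the functors called $f_i^-$ and $f_j^+$ there. Formulas~\eqref{eq:cutfun} and~\eqref{eq:glue} are the rules given there for composing these functors and their cliques. Under~\eqref{eq:clique}, our condition on a cell becomes the pairwise conditions $\theta'_{ij}\hat\mu_i=\hat\mu_j\theta_{ij}$ imposed there. In both accounts, cells compose by pasting components.
\end{rmk}

\section{Ordinary categories and their mates}\label{sec:mates}

\begin{defn}
Let $\MAdj$ be the part of $\Chu$ consisting of the objects $[\cA]$, the vertical arrows $[u]$, and all adjunctions and cells among them.
\end{defn}

An element of $R_f(a)$ is now a tuple of arrows $x_i:f_i(a)\to a_i$ in the categories $\cA_i$. The transformation $\mu_i$ takes values in $(\cA'_i)\op$. Viewed in $\cA'_i$, it points from $f'_i(ua)$ to $u_if_i(a)$, and $\hat\mu_i(x)=u_i(x)\circ\mu_i$.

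\begin{prop}\label{prop:yoneda}
Let $f$ and $f'$ be adjunctions on $([\cA_i])_{i\in I}$ and $([\cA'_i])_{i\in I}$, let $u_i:\cA_i\to\cA'_i$ be functors, and let $k\in I$. The maps $\mu\mapsto\hat\mu$ and $\mu\mapsto\mu_k$ give bijections between:
\begin{enumerate}
\item[\textup{(a)}] cells $f\to f'$ over $([u_i])$;
\item[\textup{(b)}] natural maps $R_f(a)\to R_{f'}(ua)$;
\item[\textup{(c)}] natural families of arrows $f'_k(ua)\to u_kf_k(a)$ in $\cA'_k$.
\end{enumerate}
\end{prop}
\begin{proof}
The $k$th projections identify (b) with the natural maps
\[ \cA_k(f_k(a),a_k)\longrightarrow\cA'_k(f'_k(ua),u_ka_k). \]
By the Yoneda lemma, a family of such maps is natural in $a_k$ exactly when it has the form $x\mapsto u_k(x)\circ\mu_k$, and the arrows $\mu_k$ are then unique. Naturality with respect to an arrow $t$ in the other variables reads
\[ u_k(x)\circ u_kf_k(t)\circ\mu_k=u_k(x)\circ\mu_k\circ f'_k(ut)\qquad\text{for all }x. \]
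This is equivalent to its instance $x=1$, which is the naturality of $\mu_k$. So (b) and (c) are in bijection, for every $k$. By definition, a cell is a family $(\mu_k)_{k\in I}$ whose members all correspond to one and the same element of (b).
\end{proof}

We now recall the data of~\cite{CGR}. We do not assume that they satisfy any axioms, or even that the rotation of a cell is natural.

\begin{defn}
The structure $\CGR$ has categories as objects and functors as vertical arrows, with the involution $(-)\op$.
\begin{itemize}
\item A multimap $(\cA_1,\dots,\cA_n)\to\cA_0\op$ is a \textbf{mutual left adjunction}. It consists of functors $f_i:\prod_{j\neq i}\cA_j\to\cA_i\op$ and natural bijections
\[ \cA_i(f_i(a),a_i)\cong\cA_{i+1}(f_{i+1}(a),a_{i+1}), \]
for $i$ modulo $n+1$, whose composite around the cycle is the identity. Freezing all variables except $a_0$ and $a_i$ gives the $i$th \textbf{partial adjunction} $L\dashv F$, where $F:\cA_i\to\cA_0\op$ comes from $f_0$ and $L:\cA_0\op\to\cA_i$ comes from $f_i\op$.
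\item Multimaps are composed by substituting one $0$th functor into another and composing partial adjunctions.
\item A cell $f\to f'$ with sides $u_1,\dots,u_n$ and $v=u_0\op$ is a natural transformation $\mu_0:vf_0(a)\to f'_0(ua)$. Cells are composed in both directions by pasting.
\item The rotation $\sigma$ shifts the indices of a multimap. To rotate a cell, freeze $a_2,\dots,a_n$ and take the \textbf{mate}
\begin{equation}\label{eq:mate}
L'vb\xrightarrow{L'v\eta}L'vFLb\xrightarrow{L'\mu_0}L'F'u_1Lb\xrightarrow{\ \varepsilon'\ }u_1Lb\qquad(b\in\cA_0\op).
\end{equation}
Here $L\dashv F$ and $L'\dashv F'$ are the first partial adjunctions of $f$ and $f'$, the latter frozen at $u_2a_2,\dots,u_na_n$, with unit $\eta$ and counit $\varepsilon'$ respectively.
\end{itemize}
\end{defn}

\begin{thm}[Shulman]\label{thm:main}
$\MAdj$ is a $\ast$-poly double category, contained in $\Chu$ fully on horizontal arrows and cells, in which $[\cA\op]$ is dual to $[\cA]$. Its underlying cyclic multi double category is isomorphic to $\CGR$, and together with the permutations of inputs this determines $\MAdj$.
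\end{thm}
\begin{proof}
The vertical arrows $[u]$ include the identities and are closed under composition, and we have $[\cA]\du=[\cA\op]$ and $[u]\du=[u\op]$. So the first sentence follows from Theorem~\ref{thm:chu} and \S\ref{sec:poly}. The last clause is Lemma~\ref{lem:recover}. The isomorphism sends $[\cA]$ to $\cA$ and $[u]$ to $u$, and we treat the remaining data in turn.

\emph{Multimaps.} A cycle of isomorphisms with identity composite extends uniquely to a clique. So by~\eqref{eq:clique}, mutual left adjunctions are exactly the adjunctions on $([\cA_0],\dots,[\cA_n])$, and the identities and rotations agree. Suppose we cut the output of $f$ against an input of $g$. By~\eqref{eq:cutfun}, the $0$th functor of the result is obtained by substitution. Its partial adjunctions at the other inputs of $g$ are those of $g$. By~\eqref{eq:glue}, those at the inputs of $f$ are the composite adjunctions. These data determine a multimap: they give each component on objects and each $\theta_{0i}$, and by the Yoneda lemma the naturality of $\theta_{0i}$ then fixes the $i$th component on arrows. Hence the compositions agree.

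\emph{Cells.} The map $\mu\mapsto\mu_0$ is bijective by Proposition~\ref{prop:yoneda}. It preserves identities and both compositions, since~\eqref{eq:vert} and~\eqref{eq:cutcell} are pastings.

\emph{Rotation of cells.} In $\MAdj$, the output component of $\sigma\mu$ is $\mu_1$. Freeze $a_2,\dots,a_n$ and take $a_0=b$ and $a_1=Lb$. The element $x\in R_f(a)$ with $x_1=1_{Lb}$ has $x_0=\eta_b$. Its image under $\hat\mu$ therefore has coordinates
\[ \mu_1:L'vb\to u_1Lb\ \text{ in }\cA'_1,\qquad \mu_0\circ v\eta_b:vb\to F'u_1Lb\ \text{ in }(\cA'_0)\op. \]
This image lies in $R_{f'}(ua)$, so the two arrows are transposes. That is, $\mu_1=\varepsilon'\circ L'(\mu_0\circ v\eta_b)$, which is~\eqref{eq:mate}.
\end{proof}

\begin{cor}[Cheng--Gurski--Riehl]
$\CGR$ is a cyclic multi double category. In particular, mates are natural in the frozen variables, they respect both compositions, and taking $n+1$ successive mates returns the original transformation.
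\end{cor}
\begin{proof}
The bijections just constructed preserve all the operations, and no axiom of $\CGR$ was used in constructing them. So the axioms carry over from $\MAdj$.
\end{proof}

\begin{rmk}\label{rmk:empty}
It is argued in~\cite[\S1.2]{Shu} that an adjunction on the empty family ought to be a set, and observed that the evident definition is not strictly associative. Relations show that no change confined to the empty family can repair this.

Let $\cG$ be the group $\{1,z\}$, regarded as a category with one object. Let $f$ be the identity adjunction on $([\cG],[\cG]\du)$, and let $f'$ have the same components but the relation $\{(x,zx)\}$. Then $\mu=(1,z)$ is a cell $f\to f'$ over identities. There is a unique one-entry adjunction $s$ on $[\cG]\du$, and a unique one $t$ on $[\cG]$. Writing $\mathrm{id}_s$ and $\mathrm{id}_t$ for their vertical identity cells, $\mathrm{id}_s\cut{1}\mu$ has component $z$, while $\mu\cut{2}\mathrm{id}_t$ has component $1$. If the cut of one-entry adjunctions were a functor $H:\cG\op\times\cG\to\Set$, then (P4) would force $H(1,z)=H(1,1)$. Such an $H$ cannot be isomorphic to the hom-functor.
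\end{rmk}

\begin{thebibliography}{HHLN20}

\bibitem[BZ20]{BZ}
Nicolas Blanco and Noam Zeilberger.
\newblock Bifibrations of polycategories and classical linear logic.
\newblock {\em Electronic Notes in Theoretical Computer Science}, 352:29--52, 2020.

\bibitem[CGR14]{CGR}
Eugenia Cheng, Nick Gurski, and Emily Riehl.
\newblock Cyclic multicategories, multivariable adjunctions and mates.
\newblock {\em Journal of K-Theory}, 13(2):337--396, 2014. arXiv:1208.4520.

\bibitem[CKS03]{CKS}
J.R.B. Cockett, J.~Koslowski, and R.A.G. Seely.
\newblock Morphisms and modules for poly-bicategories.
\newblock {\em Theory and Applications of Categories}, 11(2):15--74, 2003.

\bibitem[CO17]{CO}
Pierre-Louis Curien and Jovana Obradovi\'c.
\newblock A formal language for cyclic operads.
\newblock {\em Higher Structures}, 1(1):22--55, 2017.

\bibitem[CS07]{CS}
J.R.B. Cockett and R.A.G. Seely.
\newblock Polarized category theory, modules, and game semantics.
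\newblock {\em Theory and Applications of Categories}, 18(2):4--101, 2007.

\bibitem[DCH18]{DCH}
Gabriel~C. Drummond-Cole and Philip Hackney.
\newblock Dwyer--Kan homotopy theory for cyclic operads.
\newblock arXiv:1809.06322, 2018.

\bibitem[HHLN20]{HHLN}
Rune Haugseng, Fabian Hebestreit, Sil Linskens, and Joost Nuiten.
\newblock Lax monoidal adjunctions, two-variable fibrations and the calculus of mates.
\newblock arXiv:2011.08808, 2020.

\bibitem[Hyl02]{Hyl}
J.M.E. Hyland.
\newblock Proof theory in the abstract.
\newblock {\em Annals of Pure and Applied Logic}, 114:43--78, 2002.

\bibitem[KS74]{KS}
G.M. Kelly and Ross Street.
\newblock Review of the elements of $2$-categories.
\newblock In {\em Category Seminar (Sydney, 1972/1973)}, volume 420 of {\em Lecture Notes in Mathematics}, pages 75--103. Springer, 1974.

\bibitem[Law63]{Law}
F.~William Lawvere.
\newblock {\em Functorial Semantics of Algebraic Theories}.
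\newblock PhD thesis, Columbia University, 1963.

\bibitem[ML98]{ML}
Saunders Mac~Lane.
\newblock {\em Categories for the Working Mathematician}.
\newblock Springer, second edition, 1998.

\bibitem[Shu20]{Shu}
Michael Shulman.
\newblock The 2-Chu-Dialectica construction and the polycategory of multivariable adjunctions.
\newblock {\em Theory and Applications of Categories}, 35:89--136, 2020. arXiv:1806.06082.

\end{thebibliography}
\end{document}
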